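\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Resurgence of Debye's expansions]{Resurgence of Debye's expansions\\ for an arbitrary ratio of argument to order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nemes obtained exact resurgence formulas for the remainders of Debye's large order expansions of the Hankel and Bessel functions of argument $\nu z$ when $z\ge 1$. The case $0<z<1$, which has infinitely many adjacent saddles, was left open. We prove a resurgence formula for every complex $z\neq 0,\pm1$, which also covers the modified Bessel functions. For $0<z<1$ and $\nu>0$ we deduce that the error in the expansion of $J_\nu(\nu z)$ never exceeds the sum of the moduli of the first three neglected terms. Two terms do not suffice in general, but one does when $z\ge 0.28$. We also find the asymptotics of the late coefficients for all these complex $z$. In particular, Dingle's formal expansion of $U_n(\coth\alpha)$ is correct if and only if $\alpha-\tanh\alpha<\pi$.
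\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec1}

Debye's expansions \cite{Debye} describe $H^{(1)}_\nu(\nu z)$, $H^{(2)}_\nu(\nu z)$, $J_\nu(\nu z)$ and $Y_\nu(\nu z)$ for fixed $z$ and large $\nu$. Dingle \cite{Dingle} studied their late terms and remainders by formal methods. Nemes \cite{Nemes} gave a rigorous theory for real $z\ge1$, based on the method of Berry and Howls \cite{BH}. His main theorem expresses each remainder as an integral in which the Hankel function reappears, and this leads to error bounds and to asymptotics for the coefficients.

For $0<z<1$ that method meets infinitely many adjacent saddles. In \cite[Section 6]{Nemes} this case is left open, Dingle's resurgence formulas for it are reported to fail numerically, and a rigorous form of Dingle's late coefficient formula is asked for. Error bounds of other types are known here: Olver's \cite[Chapter 10]{Olver} involve total variations of the coefficients, and van Veen's (see \cite[Section 6]{Nemes}) concern a rearranged series. Paris \cite{Paris} gave convergent Hadamard expansions. The resurgence theory was later extended to nearly equal order and argument \cite{Nemes2}; see also \cite{Thesis}. Exact WKB analysis gives Borel summability and the position and nature of the Borel singularities for classes of equations that include Bessel's \cite{AIT,NemesWKB,Nikolaev}, and Baldino \cite{Baldino} studied Debye's series from this viewpoint, analytically and numerically. We are not aware of an earlier extension of the remainder formulas of \cite{Nemes} to $0<z<1$ or to complex $z$.

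In this paper we remove the restriction on $z$ altogether. Instead of steepest descent paths we use Cauchy's formula in the $\nu$-plane together with connection formulas. For large argument expansions, this approach is that of Boyd \cite{Boyd} and of Olde Daalhuis and Olver \cite{ODO}.

By conjugation and the continuation formulas \cite[\S10.11]{NIST}, it is enough to consider $0\le\arg z\le\frac\pi2$. The point $z=1$ is covered by \cite[Theorem 1.2]{Nemes}. We therefore fix
\begin{equation}\label{range}
0\le \arg z\le \tfrac{\pi}{2},\qquad z\ne0,1,
\end{equation}
and put
\[
s=(1-z^2)^{\frac12}\quad\left(-\tfrac\pi2\le\arg s\le0\right),\qquad p=\frac1s,\qquad \xi=\log\frac{1+s}{z}-s .
\]
Thus $p=\coth\alpha$ and $\xi=\alpha-\tanh\alpha$ when $z=\sech\alpha$, while $p=i\cot\beta$ and $\xi=i(\tan\beta-\beta)$ when $z=\sec\beta$. In all cases $\Im\xi\ge-\frac\pi2$, and $\Im\xi\le0$ if $\Re\xi>0$. We write $\theta=\arg\nu$ and use the scaled functions
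\begin{gather*}
\sH(\nu)=i\left(\tfrac12\pi\nu s\right)^{\frac12}e^{-\nu\xi}H^{(1)}_\nu(\nu z),\qquad
\sJ(\nu)=(2\pi\nu s)^{\frac12}e^{\nu\xi}J_\nu(\nu z),\\
\sY(\nu)=-\left(\tfrac12\pi\nu s\right)^{\frac12}e^{-\nu\xi}Y_\nu(\nu z).
\end{gather*}
They take their principal values for $\nu>0$ and are continued analytically to all $\theta$. The Debye polynomials are given by $U_0=1$ and
\[
U_{n+1}(p)=\tfrac12p^2(1-p^2)U_n'(p)+\tfrac18\int_0^p(1-5t^2)U_n(t)\,dt .
\]
We define the remainders by
\[
\sH(\nu)=\sum_{n=0}^{N-1}(-1)^n\frac{U_n(p)}{\nu^n}+R_N^{(H)}(\nu),\qquad
\sJ(\nu)=\sum_{n=0}^{N-1}\frac{U_n(p)}{\nu^n}+R_N^{(J)}(\nu),
\]
and $R_N^{(Y)}$ like $R_N^{(H)}$, with $\sY$ in place of $\sH$. Finally, we introduce the singulants
\[
F_j=-2(\xi+\pi ij),\qquad j\in\mathbb Z .
\]
For $j=0,1$ we write $F_j=|F_j|e^{-i\omega_j}$, with $-\pi\le\omega_0\le\frac\pi2$ and $0<\omega_1<\pi$. Then $\omega_0\le\omega_1$.

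\begin{theorem}\label{thm1}
Let $z$ satisfy \eqref{range}. Choose angles $-\pi<\varphi_0\le\varphi_1<\pi$ with $|\varphi_j-\omega_j|<\frac\pi2$, for instance $\varphi_j=\frac23\omega_j$. For all integers $n,N\ge0$ we have
\begin{align}
U_n(p)&=\frac1{2\pi}\sum_{j=0}^1\int_0^{\infty e^{i\varphi_j}}t^{n-1}e^{-F_jt}\,\sH(t)\,dt,\label{U1}\\
R_N^{(H)}(\nu)&=\frac{(-1)^N}{2\pi\nu^N}\sum_{j=0}^1\int_0^{\infty e^{i\varphi_j}}\frac{t^{N-1}e^{-F_jt}}{1+t/\nu}\,\sH(t)\,dt
&&(\varphi_1-\pi<\theta<\varphi_0+\pi),\label{RH}\\
R_N^{(J)}(\nu)&=\frac{1}{2\pi\nu^N}\sum_{j=0}^1\int_0^{\infty e^{i\varphi_j}}\frac{t^{N-1}e^{-F_jt}}{1-t/\nu}\,\sH(t)\,dt
&&(\varphi_0<\theta<\varphi_1).\label{RJ}
\end{align}
The integrals converge absolutely.
\end{theorem}

Formulas for $H^{(2)}_\nu$ and $Y_\nu$, and for other sectors, follow from the connection formulas in Subsection \ref{sub21}. For $z=\sec\beta$ and $\varphi_0=\varphi_1=\frac\pi2$, \eqref{U1} and \eqref{RH} are the formulas of \cite[Theorem 1.1]{Nemes}. For $z=iy$, $y>0$, the number $\eta=-\xi-\frac\pi2i$ is real and
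\[
\sJ(\nu)=(2\pi\nu s)^{\frac12}e^{-\nu\eta}I_\nu(\nu y),\qquad \sH(\nu)=(2\nu s/\pi)^{\frac12}e^{\nu\eta}K_\nu(\nu y),
\]
so the theorem includes the uniform large order expansions of the modified Bessel functions.

The region $\Re\xi>0$ contains the interval $0<z<1$. There we have a second representation, in which $J_\nu$ itself reappears and the infinitely many saddles are summed.

\begin{theorem}\label{thm2}
Let $z$ satisfy \eqref{range} and $\Re\xi>0$. For $n\ge1$,
\begin{equation}\label{U2}
U_n(p)=\frac{(-1)^n}{2\pi}\sum_{k=1}^\infty k^{n-1}e^{-2k\xi}\sJ(k)-\frac1{2\pi}\int_{-\infty}^{+\infty}\frac{(it)^{n-1}\sJ(it)}{e^{2\pi|t|}-1}\,dt,
\end{equation}
where $\arg(it)=\pm\frac\pi2$. For $N\ge1$, put
\begin{equation}\label{cR}
\cR_N(\nu)=\frac{(-1)^N}{2\pi\nu^N}\sum_{k=1}^\infty\frac{k^{N-1}e^{-2k\xi}\sJ(k)}{1+k/\nu}-\frac1{2\pi\nu^N}\int_{-\infty}^{+\infty}\frac{(it)^{N-1}}{1-it/\nu}\,\frac{\sJ(it)}{e^{2\pi|t|}-1}\,dt .
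\end{equation}
Then, for $|\theta|<\frac\pi2$,
\begin{equation}\label{RJY}
R_N^{(J)}(\nu)=\cR_N(\nu),\qquad R_N^{(Y)}(\nu)=\cR_N(-\nu)-\tfrac12\cot(\pi\nu)e^{-2\nu\xi}\sJ(\nu).
\end{equation}
In the last expression, the singularities at the positive integers are removable.
\end{theorem}

Dingle's incorrect formula for $U_n(\coth\alpha)$ \cite[p. 482]{Dingle} is what remains of \eqref{U2} if the integral is dropped and the sum is replaced by an integral over $(0,+\infty)$.

For $0<z<1$ we shall prove that $0<\arg\sJ(it)<\frac\pi4$ for all $t>0$. This turns Theorem \ref{thm2} into error bounds which hold without any assumption on the size of $\nu$.

\begin{theorem}\label{thm3}
Let $0<z<1$ and write $u_n=U_n(p)/\nu^n$.
\begin{enumerate}
\item[(i)] If $N\equiv1 \bmod 4$, then
\[
\big|R_N^{(J)}(\nu)\big|\le|u_N|\begin{cases}\sec\theta&\text{if }\frac\pi4<|\theta|<\frac\pi2,\\ 1&\text{if }|\theta|\le\frac\pi4.\end{cases}
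\]
\item[(ii)] For all $N\ge0$ and $\nu>0$,
\[
\big|R_N^{(J)}(\nu)\big|\le|u_N|+|u_{N+1}|+|u_{N+2}| .
\]
There are $z$, $N$ and $\nu$ for which this is false without the term $|u_{N+2}|$.
\item[(iii)] If $\xi\le1$, in particular if $z\ge0.28$, then $0<R_N^{(J)}(\nu)/u_N<1$ for all $N\ge0$ and $\nu>0$.
\item[(iv)] Let $N\equiv1\bmod4$, $0<\varphi\le\frac\pi6$ and $\lambda=2e\xi\cos\varphi$. Then, for $|\theta|\le\varphi$ and with $0^0=1$,
\[
\big|R_N^{(Y)}(\nu)\big|\le\frac1{|\nu|^N}\left(\frac{|U_N(p)|}{\sin\varphi}+\frac12\Big(\frac N\lambda\Big)^N+\frac1{2\pi\sin\varphi}\Big(\frac{N-1}\lambda\Big)^{N-1}\right).
\]
\end{enumerate}
\end{theorem}

The last theorem describes the late coefficients. Since $U_n$ is a real polynomial with the parity of $n$, it covers every complex $p\ne0,\pm1$. Put
\[
L_{n,M}(F)=\frac1{2\pi}\sum_{m=0}^{M-1}(-1)^mU_m(p)\frac{\Gamma(n-m)}{F^{n-m}} .
\]

\begin{theorem}\label{thm4}
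Fix $M\ge1$ and $z$ satisfying \eqref{range}, and let $n\to+\infty$. If $\Re\xi\le0$, then
\begin{equation}\label{late1}
U_n(p)=L_{n,M}(F_0)+L_{n,M}(F_1)+\cO\left(\frac{\Gamma(n-M)}{|2\xi|^n}\right).
\end{equation}
If $\Re\xi>0$, then, with $d=2\min(|\xi|,\pi)$,
\begin{equation}\label{late2}
\begin{split}
U_n(p)=\;&L_{n,M}(F_0)+L_{n,M}(F_1)\\
&-\frac1\pi\sum_{m=0}^{M-1}U_m(p)\sin\Big(\frac{\pi(n-m)}2\Big)\frac{\Gamma(n-m)}{(2\pi)^{n-m}}+\cO\left(\frac{\Gamma(n-M)}{d^n}\right).
\end{split}
\end{equation}
In particular, for $\alpha>0$, Dingle's series \cite[p. 168]{Dingle}
\begin{equation}\label{dingle}
\frac{(-1)^n}{2\pi}\sum_{m=0}^\infty U_m(\coth\alpha)\frac{\Gamma(n-m)}{(2(\alpha-\tanh\alpha))^{n-m}}
\end{equation}
is an asymptotic expansion of $U_n(\coth\alpha)$ if and only if $\alpha-\tanh\alpha<\pi$, that is, $\alpha<4.141\ldots$. For all other $\alpha$, even its first term is not asymptotic to $U_n(\coth\alpha)$.
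\end{theorem}

Section \ref{sec2} contains the proofs of Theorems \ref{thm1} and \ref{thm2}. The error bounds are derived in Section \ref{sec3} and the late coefficient asymptotics in Section \ref{sec4}. Section \ref{sec5} lists what remains open, and the appendix verifies some elementary inequalities.

\section{Proofs of the resurgence formulas}\label{sec2}

\subsection{Connection formulas and sectors of validity}\label{sub21}

By \cite[\S\S10.4, 10.11]{NIST},
\[
H^{(1)}_{-\nu}(xe^{\pi i})=-H^{(2)}_\nu(x)=H^{(1)}_\nu(x)-2J_\nu(x),\qquad
H^{(1)}_{-\nu}(xe^{-\pi i})=2J_\nu(x)+e^{2\pi i\nu}H^{(1)}_\nu(x).
\]
Hence $\sH(\nu e^{\pi i})=(\frac12\pi\nu s)^{\frac12}e^{\nu\xi}H^{(2)}_\nu(\nu z)$, and
\begin{equation}\label{conn}
\sJ(\nu)-\sH(\nu e^{\pi i})=-ie^{-F_0\nu}\sH(\nu),\qquad
\sH(\nu e^{-\pi i})-\sJ(\nu)=-ie^{-F_1\nu}\sH(\nu).
\end{equation}
From $H^{(1)}_\nu=J_\nu+iY_\nu$ we also have
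\begin{equation}\label{YH}
\sY(\nu)=\sH(\nu)-\tfrac i2e^{-2\nu\xi}\sJ(\nu).
\end{equation}
Let $\Gamma^*(\nu)=\Gamma(\nu)/(\sqrt{2\pi}\,\nu^{\nu-\frac12}e^{-\nu})$. The power series of $J_\nu$ gives
\begin{equation}\label{W}
W(\nu):=\Gamma^*(\nu)\sJ(\nu)=s^{\frac12}\Big(\frac{1+s}2e^{1-s}\Big)^\nu\sum_{k=0}^\infty\frac{(-\nu^2z^2/4)^k}{k!\,(\nu+1)_k}.
\end{equation}
So $W$ is meromorphic in $\mathbb C$, and its only possible poles are simple ones at the negative integers.

We need the sectors in which Debye's expansions hold. This is classical in substance (compare \cite[\S8.6]{Watson}), and we derive the required form from a theorem of Olver.

\begin{lemma}\label{lem1}
For each $N\ge0$, we have $R_N^{(H)}(\nu)=\cO(|\nu|^{-N})$ as $\nu\to\infty$ in closed subsectors of
\begin{equation}\label{secH}
\omega_1-\tfrac{3\pi}2<\theta<\omega_0+\tfrac{3\pi}2,
\end{equation}
and $R_N^{(J)}(\nu)=\cO(|\nu|^{-N})$ as $\nu\to\infty$ in closed subsectors of
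\begin{equation}\label{secJ}
\max\left(\omega_0-\tfrac\pi2,-\pi\right)<\theta<\min\left(\omega_1+\tfrac\pi2,\pi\right).
\end{equation}
\end{lemma}

\begin{proof}
The function $\xi$ maps the half-plane $\Im z>0$ conformally onto
\[
\{w:\Re w<0\}\cup\{w:\Re w\ge0,\ -\pi<\Im w<0\}
\]
(see \cite[Chapter 11, \S10]{Olver}). The intervals $(0,1)$ and $(-1,0)$ correspond to the horizontal sides of the half-strip. The intervals $(1,+\infty)$ and $(-\infty,-1)$ correspond to the vertical half-lines issuing from $0$ and $-\pi i$. In this proof we regard $z$, $s$, $p$, $\sH$ and $\sJ$ as functions of the image point $w$.

By reflection across either vertical half-line, these functions continue from $\Re w<0$ to a full copy of the half-plane $\Re w>0$. In the left half-plane and on these two sheets,
\begin{equation}\label{inf}
w=iz-\tfrac\pi2i+\cO(1/z),\qquad s\sim e^{-\frac\pi2i}z\qquad(w\to\infty).
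\end{equation}
By repeated reflection in the horizontal sides, the functions also continue from the half-strip to a third copy of $\Re w>0$. On it, $z\sim2e^{-w-1}$ and $s\to1$ as $\Re w\to+\infty$. Since $dp/dw=p^2(1-p^2)$, the function $p$ has bounded variation on each half-line used below.

The functions $e^{\nu w}\sH$ and $e^{-\nu w}\sJ$ satisfy
\[
\frac{d^2V}{dw^2}=\left(\nu^2-\tfrac14p^2(1-p^2)(1-5p^2)\right)V .
\]
Olver's theorem \cite[Chapter 10, Theorem 3.1]{Olver} states the following for this equation. If $\pm\Re(\nu w)\to+\infty$ along such a half-line, then for each $N\geq1$ there is a solution
\begin{equation}\label{olver}
e^{\mp\nu w}\left(\sum_{n=0}^{N-1}(\pm1)^n\frac{U_n(p)}{\nu^n}+\varepsilon_N\right),\qquad
|\varepsilon_N|\le2\exp\left(\frac{2\mathcal V(U_1)}{|\nu|}\right)\frac{\mathcal V(U_N)}{|\nu|^N},
\end{equation}
where $\mathcal V$ is the total variation from $w$ to infinity along the half-line. This solution is recessive, and recessive solutions are unique up to a constant factor.

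For $\sH$ we take the half-line $w=\xi-re^{-i\gamma}$, $r\ge0$, where $\omega_1-\pi<\gamma<\omega_0+\pi$, and we let $|\theta-\gamma|<\frac\pi2$. Note that $e^{-i\omega_0}$ and $e^{-i\omega_1}$ are the directions from $\xi$ to $0$ and to $-\pi i$. Therefore, if $\xi$ lies in the closed half-strip, the half-line enters $\Re w<0$ through the open segment $(-\pi i,0)$. Otherwise it misses the segment $[-\pi i,0]$. In both cases \eqref{inf} applies, and $\arg(\nu z)\to\frac\pi2+\theta-\gamma\in(0,\pi)$ as $r\to+\infty$. Hankel's large argument approximation then gives $\sH\to1$. Moreover $p\to0$, and $U_n(0)=0$ for $n\ge1$. Hence $e^{\nu w}\sH$ is the solution \eqref{olver} with the lower signs. The sectors $|\theta-\gamma|<\frac\pi2$ cover \eqref{secH}, which proves the first assertion.

Suppose that $\xi$ lies in the closed half-strip. For $\sJ$ we take $w=\xi+re^{-i\gamma}$ on the third sheet, with $|\gamma|<\frac\pi2$ and $|\theta-\gamma|<\frac\pi2$. As $r\to+\infty$ we have $p\to1$ and, by \eqref{W}, $W\to1$. Thus
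\[
\sJ(\nu)\,\Gamma^*(\nu)\sum_{n=0}^{N-1}\frac{U_n(1)}{\nu^n}=\sum_{n=0}^{N-1}\frac{U_n(p)}{\nu^n}+\varepsilon_N .
\]
The series $\sum U_n(1)\nu^{-n}$ is Stirling's series for $1/\Gamma^*(\nu)$ \cite[Chapter 10, \S7]{Olver}. This proves the second assertion, in the sector $|\theta|<\pi$.

For the remaining $\xi$ we have $\omega_1-\omega_0<\pi$. If $|\theta-\omega_0|<\frac\pi2$, then $\theta$ and $\theta+\pi$ satisfy \eqref{secH} and $e^{-F_0\nu}$ is exponentially small. The first formula in \eqref{conn} then gives the expansion of $\sJ$. The second formula does the same for $|\theta-\omega_1|<\frac\pi2$. These two sectors overlap and cover \eqref{secJ}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Put
\[
\Phi(t)=\begin{cases}\sJ(t)&\text{if }\varphi_0<\arg t<\varphi_1,\\ \sH(te^{-\pi i})&\text{if }\varphi_1<\arg t<\varphi_0+2\pi.\end{cases}
\]
The interval $[\varphi_0,\varphi_1]$ lies in \eqref{secJ}, and $[\varphi_1-\pi,\varphi_0+\pi]$ lies in \eqref{secH}. By Lemma \ref{lem1}, both pieces of $\Phi$ have the asymptotic expansion $\sum U_n(p)t^{-n}$, uniformly up to their boundary rays. By \eqref{conn}, the jump of $\Phi$ across $\arg t=\varphi_j$, in the direction of increasing argument, is $-ie^{-F_jt}\sH(t)$. (If $\varphi_0=\varphi_1$, the two jumps add.) Each jump is the difference of two functions with the same expansion, so it decays faster than every power of $t$. As $t\to0$ we have $J_{\pm t}(tz)=1+\cO(|t\log t|)$, so $\sJ(t)$ and $\sH(t)$ are $\cO(|t^{\frac12}\log t|)$. Hence the integrals in the theorem converge absolutely.

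Let $\nu$ lie in one of the two open sectors. Integrate $\nu\Phi(t)/(t(t-\nu))$ around both sectors, truncated at $|t|=\varepsilon$ and $|t|=1/\varepsilon$, and add the results. The contributions of the arcs vanish as $\varepsilon\to0$, and Cauchy's formula gives
\[
\Phi(\nu)=\frac1{2\pi}\sum_{j=0}^1\int_0^{\infty e^{i\varphi_j}}\frac{t^{-1}e^{-F_jt}}{1-t/\nu}\,\sH(t)\,dt .
\]
Insert
\begin{equation}\label{geom}
\frac1{1-x}=\sum_{n=0}^{N-1}x^n+\frac{x^N}{1-x}
\end{equation}
with $x=t/\nu$. The last term contributes $\cO(|\nu|^{-N})$ along any ray inside the sectors. Uniqueness of asymptotic expansions now yields \eqref{U1}, and then \eqref{RJ}. Replacing $\nu$ by $\nu e^{\pi i}$ in the second sector yields \eqref{RH}.\qed

\subsection{Proof of Theorem \ref{thm2}}

When $\Re\xi>0$, the sector \eqref{secJ} is $|\theta|<\pi$, and \eqref{secH} contains $|\theta|<\frac\pi2$. Define
\begin{equation}\label{G}
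\sG(\nu)=\left(\tfrac12\pi\nu s\right)^{\frac12}e^{-\nu\xi}\frac{J_{-\nu}(\nu z)}{\sin(\pi\nu)}=\sY(\nu)+\tfrac12\cot(\pi\nu)e^{-2\nu\xi}\sJ(\nu).
\end{equation}
Using principal values, put $\Psi(\nu)=\sJ(\nu)$ for $\Re\nu>0$ and $\Psi(\nu)=\sG(-\nu)$ for $\Re\nu<0$. The identity $J_{-\nu}(xe^{\pm\pi i})=e^{\mp\pi i\nu}J_{-\nu}(x)$ shows that
\begin{equation}\label{Psi}
\Psi(\nu)=\frac{\sJ(\nu)}{1-e^{\pm2\pi i\nu}}\qquad\text{for }\ \tfrac\pi2<\pm\theta<\pi .
\end{equation}
Hence, at a point $it$ of the imaginary axis, the limit of $\Psi$ from the left minus that from the right is $\sJ(it)/(e^{2\pi|t|}-1)$. By \eqref{G}, the only poles of $\Psi$ are at the negative integers $-k$. They are at most simple, with residues $-\frac1{2\pi}e^{-2k\xi}\sJ(k)$. Near the origin, $\Psi(\nu)=\cO(|\nu|^{-\frac12})$.

We claim that
\begin{equation}\label{circ}
\Psi(\nu)\to1\quad\text{uniformly on }|\nu|=m+\tfrac12\text{ as the integer }m\to+\infty .
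\end{equation}
Fix $0<\varepsilon<\frac\pi2-|\arg\xi|$. For $|\theta|\le\pi-\varepsilon$, the claim follows from Lemma \ref{lem1} and \eqref{Psi}. On the remaining arc it follows from Lemma \ref{lem1}, \eqref{YH} and \eqref{G}, because $\cot(\pi\nu)$ is bounded on the circles and $e^{-2\nu\xi}\to0$ in $|\theta|\le\varepsilon$.

Apply the residue theorem to $(\Psi(t)-1)/(t-\nu)$ in the left and right halves of the disc $|t|<m+\frac12$, add the results, and let $m\to+\infty$. We obtain
\[
\Psi(\nu)=1-\frac1{2\pi}\sum_{k=1}^\infty\frac{e^{-2k\xi}\sJ(k)}{\nu+k}-\frac1{2\pi}\int_{-\infty}^{+\infty}\frac{\sJ(it)}{e^{2\pi|t|}-1}\,\frac{dt}{\nu-it}.
\]
Expand both kernels by \eqref{geom} and let $\nu\to+\infty$ to identify the coefficients. This gives \eqref{U2} and $\Psi(\nu)=\sum_{n<N}U_n(p)\nu^{-n}+\cR_N(\nu)$ in both half-planes. In view of \eqref{G}, this is \eqref{RJY}.\qed

\section{Error bounds for Debye's expansions}\label{sec3}

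In this section $0<z<1$, so $p>1$. We write $U_n=U_n(p)$ and $R_n=R_n^{(J)}(\nu)$. Note that $-U_1=(5p^3-3p)/24>\frac1{12}$.

\subsection{The function $\sJ$ on the imaginary axis}

The phase estimate in the next lemma adapts an argument used for $\Gamma^*(it)$ in \cite{NemesGamma}. The additional ingredient is a product formula for $W$.

\begin{lemma}\label{lem2}
We have $|\sJ(\nu)|\le1$ for $|\theta|\le\frac\pi2$, $0<\sJ(\nu)<1$ for $\nu>0$, and $\sJ(k)\ge s^{\frac12}e^{-\frac1{12}}$ for $k\ge1$. For $t>0$,
\[
\frac{\sJ(\pm it)}{e^{2\pi t}-1}=\rho(t)e^{\pm i\vartheta(t)},
\]
where $\rho(t)>0$ and
\begin{gather}
0<\vartheta(t)<\tfrac\pi4,\qquad t\tan\vartheta(t)<2|U_1|,\label{phase}\\
\rho(t)\le\frac{(2\pi st)^{\frac12}}{e^{2\pi t}-1},\qquad (\log\rho)''(t)\le\frac3{2t^2}.\label{modulus}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{W}, \eqref{G} and the reflection formula for the Gamma function, $W(-\nu)=\sG(\nu)/\Gamma^*(\nu)$ for $\Re\nu>0$. Hence \eqref{circ} holds with $W$ in place of $\Psi$.

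It is classical that $J_\nu(x)>0>Y_\nu(x)$ for $0<x\le\nu$ \cite[\S10.21(i)]{NIST}. Thus $\sJ$ and $\sY$ are positive on $(0,+\infty)$. For each integer $k\geq1$, \eqref{G} shows that $\sG(k-\frac12)>0$ and that $\sG(\nu)\to-\infty$ as $\nu\to k^-$. So $\sG$ has a zero $\mu_k\in(k-\frac12,k)$. It satisfies
\[
\tan(\pi(k-\mu_k))=\tfrac12e^{-2\mu_k\xi}\,\sJ(\mu_k)/\sY(\mu_k)=\cO(e^{-2k\xi}),
\]
whence $\sum(k-\mu_k)<+\infty$. The product $\prod(\nu+\mu_k)/(\nu+k)$ therefore converges, and it tends to $1$ uniformly on the circles in \eqref{circ}. The quotient of $W$ by this product is entire and tends to $1$ on the same circles. By the maximum principle,
\begin{equation}\label{prod}
W(\nu)=\prod_{k=1}^\infty\frac{\nu+\mu_k}{\nu+k}=\exp\left(-\int_E\frac{du}{\nu+u}\right),\qquad E=\bigcup_{k\ge1}[\mu_k,k],
\end{equation}
where the second form holds for $|\theta|<\pi$. Comparing the coefficients of $1/\nu$ shows that $E$ has measure $|E|=|U_1|-\frac1{12}$.

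Let $\{u\}$ be the fractional part of $u$. Stieltjes' formula (see \cite[Chapter 8, \S4]{Olver}) reads $\log\Gamma^*(\nu)=\frac12\int_0^{+\infty}\{u\}(1-\{u\})(\nu+u)^{-2}du$. Integrating by parts in \eqref{prod}, we find
\begin{equation}\label{expJ}
\sJ(\nu)=\exp\left(-\int_0^{+\infty}\frac{g(u)\,du}{(\nu+u)^2}\right),\qquad g(u)=\tfrac12\{u\}(1-\{u\})+|E\cap[0,u]| .
\end{equation}
Since $\mu_k>k-\frac12$, for non-integer $u>0$ and $v=\{u\}$ we have
\[
0<g(u)\le\tfrac12u-\tfrac12v^2+\max\left(v-\tfrac12,0\right)<\tfrac12u .
\]
Also $g(u)\le\frac18+|E|\le\frac32|U_1|$. By \eqref{expJ},
\[
\vartheta(t)=\int_0^{+\infty}\frac{2ut\,g(u)}{(u^2+t^2)^2}\,du .
\]
The two bounds on $g$ give $0<\vartheta(t)<\frac\pi4$ and $t\vartheta(t)\le\frac32|U_1|$. Since $\tan\vartheta\le\frac4\pi\vartheta$ in this range, \eqref{phase} follows.

Formula \eqref{expJ} also gives $\sJ(\nu)<1$ for $\nu>0$. By \eqref{prod}, $W(k)\ge W(0)=s^{\frac12}$. Together with $\Gamma^*(k)\le e^{\frac1{12}}$, this gives the lower bound for $\sJ(k)$. Next,
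\[
|\Gamma^*(it)|^{-2}=1-e^{-2\pi t},\qquad
|W(it)|^2=s\prod_{k=1}^\infty\frac{1+t^2/\mu_k^2}{1+t^2/k^2}\le s\pi t\coth(\pi t).
\]
Hence $|\sJ(it)|^2\le2\pi st$, which is the first part of \eqref{modulus}. Since $|W(it)|\le1$ by \eqref{prod}, we also have $|\sJ(\pm it)|\le1$. The maximum principle extends this bound to the right half-plane.

Finally, $\rho(t)=|W(it)|e^{-2\pi t}(1-e^{-2\pi t})^{-\frac12}$, so
\[
(\log\rho)''(t)=\frac{\pi^2}{2\sinh^2(\pi t)}+\int_E\frac{2u(u^2-3t^2)}{(u^2+t^2)^3}\,du
\le\frac1{2t^2}+\int_0^{+\infty}\frac{2u\,du}{(u^2+t^2)^2}=\frac3{2t^2}.\qedhere
\]
\end{proof}

\subsection{Complex order: parts (i) and (iv) of Theorem \ref{thm3}}

Let $N\equiv1\bmod4$. Combining the contributions of $t$ and $-t$ in \eqref{cR} gives
\begin{equation}\label{avg}
-\nu^N\cR_N(\nu)=\frac1{2\pi}\sum_{k=1}^\infty k^{N-1}e^{-2k\xi}\sJ(k)\,\frac1{1+k/\nu}
+\frac1\pi\int_0^{+\infty}t^{N-1}\rho\cos\vartheta\;\frac{1-\tau y}{1+y^2}\,dt,
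\end{equation}
where $y=t/\nu$ and $\tau=\tan\vartheta(t)\in(0,1)$. The weights in front of the kernels $1/(1+k/\nu)$ and $(1-\tau y)/(1+y^2)$ are positive. By \eqref{U2}, their total mass is $-U_N=|U_N|$. It is therefore enough to bound the kernels.

Let $|\theta|<\frac\pi2$ and $r=|y|$. Then $|1+k/\nu|\ge1$, $|1-\tau y|^2\le1+r^2$, and
\begin{equation}\label{den}
|1+y^2|^2=(1+r^2)^2-4r^2\sin^2\theta\ge(1+r^2)^2\cos^2\theta .
\end{equation}
So both kernels have modulus at most $\sec\theta$. If $|\theta|\le\frac\pi4$, then
\[
|1-\tau y|^2\le1-\tau r+(\tau r)^2\le1+(\tau r)^4\le1+r^4\le|1+y^2|^2,
\]
and both have modulus at most $1$. This proves (i).

For (iv), let $\theta=\pm\varphi$ and use \eqref{avg} with $-\nu$ in place of $\nu$. We have $|1-k/\nu|\ge\sin\varphi$ and, by \eqref{den},
\[
\left|\frac{1+\tau y}{1+y^2}\right|\le\frac{1+r}{1+r^2}\sec\varphi\le\frac32\sec\varphi\le\frac1{\sin\varphi}.
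\]
Also $|\cot(\pi\nu)|\le\coth(\pi|\Im\nu|)\le1+1/(\pi|\Im\nu|)$. Thus \eqref{RJY} and $|\sJ(\nu)|\le1$ give
\[
\big|\nu^NR_N^{(Y)}(\nu)\big|\le\frac{|U_N|}{\sin\varphi}+\left(\frac{|\nu|^N}2+\frac{|\nu|^{N-1}}{2\pi\sin\varphi}\right)e^{-2|\nu|\xi\cos\varphi}.
\]
Maximising each term over $|\nu|$ proves (iv) on the rays $\theta=\pm\varphi$. By \eqref{YH} and Lemma \ref{lem1}, the analytic function $\nu^NR_N^{(Y)}(\nu)$ is bounded in $|\theta|\le\varphi$. The Phragm\'en--Lindel\"of principle extends the estimate to the whole sector.

\subsection{Positive order: parts (ii) and (iii) of Theorem \ref{thm3}}

For $\nu>0$ and $n\ge1$, Theorem \ref{thm2} takes the form
\begin{equation}\label{ab}
\pi\nu^{n-1}R_n=(-1)^na_n-\Re(i^{n-1}b_n),
\end{equation}
where
\[
a_n=\frac12\sum_{k=1}^\infty\frac{k^{n-1}e^{-2k\xi}\sJ(k)}{\nu+k}>0,\qquad
b_n=\int_0^{+\infty}\frac{t^{n-1}\rho(t)}{\nu^2+t^2}(\nu+it)e^{i\vartheta(t)}\,dt .
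\]
By \eqref{phase}, $\Im b_n>0$. Hence
\begin{equation}\label{pos}
R_n>0\qquad\text{for }n\equiv2\bmod4 .
\end{equation}
For $n\equiv0,3\bmod4$, the two parts of \eqref{ab} may cancel, and so may the two parts of \eqref{U2}. The next lemma deals with this.

\begin{lemma}\label{lem3}
If $n\equiv3\bmod4$ and $\nu>0$, then at least one of $R_n$, $R_{n+1}$, $R_{n+2}$ is negative.
\end{lemma}

\begin{proof}
Suppose that all three are non-negative. By \eqref{ab},
\begin{equation}\label{three}
a_n\le\Re b_n,\qquad\Im b_{n+1}\le a_{n+1},\qquad a_{n+2}\le-\Re b_{n+2}.
\end{equation}

\emph{Case $n\ge7$.} Let $f(t)=t^{n-3}\rho(t)/(\nu^2+t^2)$ and $m_j=\int_0^{+\infty}t^jf(t)\,dt$. By \eqref{modulus},
\[
t^2(\log f)''\le-(n-3)+\tfrac32+2<0 .
\]
For an integrable log-concave function on $(0,+\infty)$, the sequence $m_j/j!$ is log-concave \cite{KPB}. Therefore $m_5/(5m_4)\le m_4/(4m_3)\le m_3/(3m_2)$, and so
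\begin{equation}\label{mom}
m_2m_5^2\le\tfrac{25}{12}m_4^3 .
\end{equation}
From $0<\vartheta<\frac\pi4$ we get
\[
\Re b_n\le\nu m_2,\qquad\Im b_{n+1}\ge\frac{m_4}{\sqrt2},\qquad-\Re b_{n+2}\le\frac{m_5-\nu m_4}{\sqrt2}.
\]
The Cauchy--Schwarz inequality gives $a_{n+1}^2\le a_na_{n+2}$. With \eqref{three} and \eqref{mom}, it follows that
\[
\frac{m_4^2}2\le a_na_{n+2}\le\frac{m_2\,\nu(m_5-\nu m_4)}{\sqrt2}\le\frac{m_2m_5^2}{4\sqrt2\,m_4}\le\frac{25}{48\sqrt2}\,m_4^2 .
\]
This is a contradiction, since $25<24\sqrt2$.

\emph{Case $n=3$.} By \eqref{three}, $\Re b_5<0$, so $\nu<t\tan\vartheta(t)$ for some $t$. By \eqref{phase}, $v:=-u_1>\frac12$. Since $\sJ(\nu)<1$, the inequalities $R_4\ge0$ and $R_5\ge0$ imply $u_2+u_3<v$ and $u_2+u_3+u_4<v$. A convex combination of these gives
\[
u_2+u_3+\frac{u_4}{4v}<v .
\]
We check in Appendix \ref{app} that, for $p\ge1$,
\begin{equation}\label{poly}
2U_2\ge U_1^2,\qquad U_4-4U_1U_3\ge12U_1^4 .
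\end{equation}
Hence $\frac12v^2+3v^3<v$, which contradicts $v>\frac12$.
\end{proof}

We now prove (ii). If $N\not\equiv2\bmod4$, some $K\in\{N,N+1,N+2\}$ satisfies $K\equiv1\bmod4$. We write $R_N=u_N+\dots+u_{K-1}+R_K$ and apply (i). If $N\equiv2\bmod4$, Lemma \ref{lem3} gives $K\in\{N+1,N+2,N+3\}$ with $R_K<0$. Then \eqref{pos} yields
\[
0<R_N<u_N+\dots+u_{K-1},
\]
and the bound follows.

To see that two terms do not suffice, note that $U_3(1)=\frac{139}{51840}>0$ and $U_3(p)\to-\infty$ as $p\to+\infty$. So $U_3$ vanishes at some $p>1$ (corresponding to $z\approx0.096$). There $U_2>0$ and $U_4>0$ by \eqref{poly}. Hence $R_2=u_2+u_4+\cO(\nu^{-5})>|u_2|+|u_3|$ for all large $\nu$.

For (iii), it is enough to show that $(-1)^nR_n>0$ for all $n\ge0$, because $u_n=R_n-R_{n+1}$. For $n\le2$ this follows from $0<\sJ(\nu)<1$ and \eqref{pos}. For $n\ge3$ we show that $|b_n|<a_n$. Put
\begin{equation}\label{Z}
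Z_a=\int_0^{+\infty}\frac{t^{a-1}\,dt}{e^{2\pi t}-1}=\frac{\Gamma(a)\zeta(a)}{(2\pi)^a}\qquad(a>1).
\end{equation}
Keep only the $k$th term of $a_n$, and use $(\nu+k)/|\nu-it|\le1+k/t$ in $b_n$. Lemma \ref{lem2} and $\xi\le1$ then give, for every $k\ge1$,
\begin{equation}\label{q}
\frac{|b_n|}{a_n}\le q(n,k):=2\sqrt{2\pi}\,e^{2k+\frac1{12}}k^{1-n}\left(Z_{n+\frac12}+kZ_{n-\frac12}\right).
\end{equation}
Appendix \ref{app} shows that for each $n\ge3$ there is a $k$ with $q(n,k)<1$. Finally, $\xi$ is a decreasing function of $z$, and $\xi=\log7-0.96<1$ at $z=0.28$. This completes the proof of Theorem \ref{thm3}.\qed

\section{Asymptotics for the late coefficients}\label{sec4}

Here we prove Theorem \ref{thm4}. We assume $n\ge M+2$, and implied constants depend only on $z$ and $M$. Since $\Im\xi\ge-\frac\pi2$, we have $|F_0|\le|F_1|$.

\subsection{Case (i): $\Re\xi\le0$}

Now $|\omega_j|\le\frac\pi2$, so we may take $\varphi_j=\omega_j$ in \eqref{U1}. Both rays lie in \eqref{secH} and $\sH$ is bounded near the origin. Hence $R_M^{(H)}(t)=\cO(|t|^{-M})$ along the whole of each ray. Since $F_jt>0$ on the $j$th ray, inserting the truncated expansion of $\sH$ gives
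\[
\frac1{2\pi}\int_0^{\infty e^{i\omega_j}}t^{n-1}e^{-F_jt}\sH(t)\,dt=L_{n,M}(F_j)+\cO\left(\frac{\Gamma(n-M)}{|F_j|^{n-M}}\right).
\]
This proves \eqref{late1}.

\subsection{Case (ii): $\Re\xi>0$}

By Lemma \ref{lem1}, $R_M^{(J)}(t)=\cO(|t|^{-M})$ throughout $|\arg t|\le\frac\pi2$. With the notation \eqref{Z}, the integral term in \eqref{U2} therefore equals
\[
-\frac1\pi\sum_{m=0}^{M-1}U_m(p)\sin\Big(\frac{\pi(n-m)}2\Big)Z_{n-m}+\cO(Z_{n-M}).
\]
Since $\zeta(n-m)=1+\cO(2^{-n})$, this gives the second line of \eqref{late2}.

The sum in \eqref{U2} oscillates when $\xi$ is not real, so we first apply Poisson's formula:
\begin{equation}\label{poisson}
\sum_{k=1}^\infty k^{n-1}e^{-2k\xi}\sJ(k)=\sum_{j\in\mathbb Z}\int_0^{+\infty}t^{n-1}e^{F_jt}\sJ(t)\,dt .
\end{equation}
In the $j$th integral, rotate the path to the ray on which $F_jt<0$. This ray lies in the right half-plane, so, uniformly in $j$,
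\[
\frac{(-1)^n}{2\pi}\int_0^{+\infty}t^{n-1}e^{F_jt}\sJ(t)\,dt=L_{n,M}(F_j)+\cO\left(\frac{\Gamma(n-M)}{|F_j|^{n-M}}\right).
\]
In particular, the right-hand side of \eqref{poisson} converges absolutely. This justifies Poisson's formula, because $t^{n-1}e^{-2t\xi}\sJ(t)$, extended by zero to $t\le0$, is continuous and decays exponentially. As $-\frac\pi2\le\Im\xi\le0$, we have $|F_j|\ge|F_{-1}|>|F_0|$ for $j\ne0,1$. These $j$ contribute $\cO(\Gamma(n)|F_{-1}|^{-n})$ in total, which is $\cO(\Gamma(n-M)|F_0|^{-n})$. This proves \eqref{late2}.

Now let $z=\sech\alpha$. The partial sums of \eqref{dingle} are $L_{n,M}(F_0)$, and $|F_1|>2\max(\xi,\pi)$. If $\xi<\pi$, then $L_{n,M}(F_1)$ and the trigonometric sum in \eqref{late2} are absorbed by the error term. So \eqref{dingle} is an asymptotic expansion. If $\xi\ge\pi$, then \eqref{late2} with $M=1$ gives
\[
\frac{U_n(\coth\alpha)}{L_{n,1}(F_0)}=1+\left(2\sin\frac{\pi n}2+\cO\Big(\frac1n\Big)\right)\Big(\frac\xi\pi\Big)^n,
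\]
which does not tend to $1$.\qed

\section{Discussion}\label{sec5}

Theorem \ref{thm1} shows that two integrals suffice for every $z$. The infinitely many saddles of the case $0<z<1$ are still present, but they are carried by the function $\sH(t)$ under the integral sign, which is then evaluated outside the sector \eqref{secH}. They become visible in \eqref{poisson}, and in the expansion of $1/(e^{2\pi|t|}-1)$ in \eqref{U2}. The singulants $\pm2\pi i$ of the second family are those of the Gamma function. They are the reason why Dingle's expansion fails for $\sech\alpha\le0.0318\ldots$.

The positive axis is a Stokes line for $Y_\nu(\nu\sech\alpha)$, which accounts for the different form of Theorem \ref{thm3}(iv). With $\sin\varphi=(N+3)^{-\frac12}$, Theorem \ref{thm4} and Stirling's formula show that this bound is $\cO(\sqrt N)$ times the first neglected term for fixed $z$. This is the same order as the bounds on the Stokes lines in \cite{Nemes}.

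Several questions remain. Our explicit error bounds are restricted to real $z$, since they rest on positivity. We have not found the largest interval of $z$ on which Theorem \ref{thm3}(iii) holds; it cannot contain the zero $z\approx0.096$ of $U_3$. Nor have we decided whether two terms suffice in Theorem \ref{thm3}(ii) when $N\equiv3\bmod4$. Finally, we have not derived exponentially improved expansions, for which \eqref{RH} and \eqref{cR} are natural starting points.

\appendix

\section{Auxiliary inequalities}\label{app}

\subsection{Proof of the inequalities \eqref{poly}}

With $\delta=p^2-1\ge0$, the recurrence for the Debye polynomials gives
\begin{align*}
U_1&=-\frac p{24}(2+5\delta),\qquad U_2=\frac{p^2}{1152}(4+308\delta+385\delta^2),\\
U_3&=\frac{p^3}{414720}(1112-114348\delta-510510\delta^2-425425\delta^3),\\
U_4&=\frac{p^4}{39813120}(-9136+10808864\delta+126829560\delta^2+297457160\delta^3+185910725\delta^4).
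\end{align*}
Hence $2U_2-U_1^2=\frac18p^2\delta(4+5\delta)\ge0$, and $U_4-4U_1U_3-12U_1^4$ equals
\[
\frac{p^4}{39813120}(3408+7008288\delta+100481400\delta^2+241562760\delta^3+150976725\delta^4)>0 .
\]

\subsection{The quantity $q(n,k)$ in \eqref{q}}

From $Z_{\frac52}<0.0181$, $Z_{\frac72}<0.0061$ and $2\sqrt{2\pi}\,e^{\frac{25}{12}}<40.3$ we get $q(3,1)<1$. Since $Z_{a+1}\le aZ_a/(2\pi)$,
\[
q(n+1,k)\le\frac{n+\frac12}{2\pi k}\,q(n,k)\le q(n,k)\qquad\text{for }n\le2k+2 .
\]
Since $(1+1/k)^{2k+1}>e^2$,
\[
q(2k+3,k+1)\le e^2(1+1/k)^{-2k-1}q(2k+3,k)\le q(2k+3,k).
\]
By induction, $q(n,k)<1$ for all $n\ge3$ with $k=\lfloor(n-1)/2\rfloor$.

\end{document}
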